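\documentclass[a4paper,onecolumn,10pt]{IEEEtran}
\usepackage{amssymb,amsthm}
\usepackage[cmex10]{amsmath}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand\PP[4]{P_{#2}^{#3}(#1,#4)}

\begin{document}
\title{On multifold packings of radius-$1$ balls\\ that are larger than MDS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\boldmath\bf
A $\lambda$-fold $r$-packing in the Hamming graph $H(n,q)$ is a code with at most $\lambda$ codewords in each ball of radius $r$. Krotov and Potapov proved that a $2$-fold $1$-packing of fixed length $n\ge3$ has $o(q^{n-1})$ codewords, and that an $n$-fold $1$-packing has at most $q^{n-1}$ codewords, the size of a distance-$2$ MDS code, if $q\ge2n$. They conjectured that $q\ge n$ is enough. We (a) extend the first result to all $\lambda<n$, which is the exact range, and find the corresponding threshold for larger radii; (b) determine the largest $kn$-fold $1$-packings for every $k$ and large $q$, where for $k=1$ the condition is $q\ge2n-1$; (c) disprove the conjecture: if $q=n\ge5$ is a prime power, then the largest $n$-fold $1$-packing has $q^{n-1}+\Theta(q^{n-2})$ codewords. The smallest of our counterexamples has $650>5^4$ codewords in $H(5,5)$.
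\end{abstract}

\section{Introduction}

A code corrects $r$ errors when the radius-$r$ balls around its codewords are disjoint. If up to $\lambda$ of these balls may share a point, then a decoder can still return a list of at most $\lambda$ candidates containing the transmitted word \cite{Elias}. We study how large such a code can be when the alphabet is at least as large as the length, mainly for $r=1$.

The vertices of the \emph{Hamming graph} $H(n,q)$ are the $q^n$ words of length $n$ over $q$ symbols, and the distance between two words is the number of positions where they differ. A \emph{line} (a \emph{plane}) is obtained by letting one coordinate (two coordinates) run over the alphabet and fixing the others. A multiset $C$ of vertices is a \emph{$\lambda$-fold $r$-packing} if no radius-$r$ ball contains more than $\lambda$ of its elements, counted with multiplicity. It is \emph{simple} if no element is repeated. As in \cite{KP}, the largest size of such a multiset is denoted by $\PP nq\lambda r$. For $r=1$, the sphere-packing bound reads
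\begin{equation}\label{eq:sp}
\PP nq\lambda1\le\frac{\lambda q^n}{n(q-1)+1}.
\end{equation}
A \emph{$k$-fold MDS code} is a multiset with exactly $k$ elements on every line. It is a $kn$-fold $1$-packing of size $kq^{n-1}$. For $k\le q$, an example is the set of words whose coordinate sum modulo $q$ lies in $\{0,\ldots,k-1\}$. The $1$-fold MDS codes are the \emph{distance-$2$ MDS codes}.

Using a theorem of Alon and Shapira \cite{AS}, Krotov and Potapov \cite[Theorem~1]{KP} obtained
\begin{equation}\label{eq:KP}
q^{n-1-o(1)}\le\PP nq21=o(q^{n-1})\qquad(n\ge3\text{ fixed},\ q\to\infty).
\end{equation}
They asked for the least $\lambda=\lambda_n$ with $\PP nq\lambda1=\Omega(q^{n-1})$ \cite[Problem~1]{KP}. They also proved that for $q\ge2n$ the largest $n$-fold $1$-packings are the distance-$2$ MDS codes \cite[Corollary~1]{KP}, and observed that cosets of a Hamming code give a larger packing if $q=n-1$ is a prime power. This led them to the following statement.

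\smallskip
\noindent\textbf{Conjecture} \cite[Section~III]{KP}\textbf{.} $\PP nqn1=q^{n-1}$ whenever $q\ge n$.
\smallskip

Shi, Wu, and Krotov \cite{SWK} later derived a linear programming bound for $n\equiv q\bmod q^2$. For $\lambda=n=q>2$ it gives $q^{n-1}+(q-1)q^{n-3}$. For an arbitrary radius, Shangguan and Tamo \cite{ST} proved the Singleton-type bound $\lambda q^{n-r-\lfloor r/\lambda\rfloor}$. Goldberg, Shangguan, and Tamo \cite{GST} improved its constant factor and constructed codes from sparse hypergraphs.

In Section~\ref{s:asym}, we show that \eqref{eq:KP} holds for every multiplicity from $2$ to $n-1$, so that $\lambda_n=n$, and we treat larger radii. In Section~\ref{s:mds}, we prove that $k$-fold MDS codes are the only optimal $kn$-fold $1$-packings for large $q$. For $k=1$ the condition is $q\ge2n-1$, and uniqueness fails at $q=2n-2$ for infinitely many $n$. Section~\ref{s:main} contains the main result: the Conjecture is false for every prime power $q=n\ge5$, and the excess over $q^{n-1}$ has the same order as in the upper bound of \cite{SWK}. We do not decide what happens for $n<q\le2n-2$.

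\section{Multifold packings of fixed length}\label{s:asym}

In this section, $n$, $r$, and $\lambda$ are fixed and $q\to\infty$.

\begin{theorem}\label{th:asym}
Let $1\le r\le n-2$. If $\lambda<\binom nr$, then $\PP nq\lambda r=o(q^{n-r})$. If $\lambda\ge\binom nr$, then $\PP nq\lambda r=\Theta(q^{n-r})$.
\end{theorem}

The proof is a standard application of the following lemma, and we claim no novelty for the method. The case $r=1$ is implicit in the work of F\"uredi and Gerbner \cite{FG} on a Tur\'an problem, and a similar argument was used by Ge and Shangguan \cite{GS}.

\begin{lemma}[hypergraph removal lemma \cite{Gowers,NRS,RS}]\label{l:rem}
For all $n>k\ge2$ and $\epsilon>0$, there is $\delta>0$ with the following property. If a $k$-uniform hypergraph on $N$ vertices has at most $\delta N^n$ cliques of order $n$, then all these cliques can be destroyed by deleting at most $\epsilon N^k$ edges.
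\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{th:asym}]
Put $k=n-r$.

\emph{The case $\lambda<\binom nr$.} Given a $\lambda$-fold $r$-packing $C$, repeatedly select a codeword and discard the ball of radius $r$ around it. The selected words form a set $C'$ with $|C'|\ge|C|/\lambda$, and any two of them agree in fewer than $k$ positions. In particular, $|C'|\le q^k$.

Take the $nq$ pairs (position, symbol) as vertices, so that a word becomes a set of $n$ vertices. Let the edges be all $k$-subsets of the words of $C'$. These words are then edge-disjoint cliques of order $n$.

Since $k\ge2$, any clique of order $n$ has its vertices in different positions, and so it is a word $x$. On each $k$-set of positions, $x$ agrees with a word of $C'$, and this word lies within distance $r$ of $x$. There are $\binom nk>\lambda$ such $k$-sets, so two of them give the same codeword. Hence $x$ agrees with a word of $C'$ in at least $k+1$ positions. The number of cliques is therefore at most
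$$|C'|\binom n{k+1}q^{n-k-1}=O(q^{n-1}).$$
By Lemma~\ref{l:rem}, some $o(q^k)$ edges meet all cliques. Thus $|C'|=o(q^k)$.

\emph{The case $\lambda\ge\binom nr$.} The words with given symbols in the first $k$ positions lie in one ball, so $\PP nq\lambda r\le\lambda q^k$. For the lower bound, take a Reed--Solomon code of length $n$ and dimension $k$ over a prime field of order between $q/2$ and $q$. A word agrees with at most one codeword on each $k$-set of positions, so a ball contains at most $\binom nk$ codewords.
\end{IEEEproof}

Since $\PP nq\lambda1$ is nondecreasing in $\lambda$, the lower bound in \eqref{eq:KP} gives the following.

\begin{corollary}\label{c:ln}
If $2\le\lambda\le n-1$, then $q^{n-1-o(1)}\le\PP nq\lambda1=o(q^{n-1})$. Consequently, $\lambda_n=n$ for all $n\ge3$.
\end{corollary}

It also follows that the bound of \cite{ST} is not attained up to a constant factor when $\lambda\nmid r$ and $n$ is large enough.

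\begin{corollary}
Let $r=a\lambda+b$ with $0<b<\lambda$, and let $k=n-r-a\ge1$. If $\binom{k+b}b>\lambda$, then $\PP nq\lambda r=o(q^k)$.
\end{corollary}

\begin{IEEEproof}
The hypothesis forces $k\ge2$. We have $n=(k+b)+(\lambda+1)a$. Project a $\lambda$-fold $r$-packing onto the first $k+b$ positions, keeping multiplicities. Suppose that the projections of $\lambda+1$ codewords lie in a ball of radius $b$. Extend its center so that it agrees with each of these codewords on a separate group of $a$ remaining positions. The extended center is within distance $b+\lambda a=r$ of all of them, which is impossible. So the projection is a $\lambda$-fold $b$-packing, and Theorem~\ref{th:asym} applies.
\end{IEEEproof}

\section{When MDS codes are optimal}\label{s:mds}

From now on, $r=1$ and $n,q\ge2$.

\begin{theorem}\label{th:mds}
\mbox{}
\begin{enumerate}
\item[\rm(a)] If $k\ge1$ and $q\ge\frac12(k+1)(kn+n-1)$, then $\PP nq{kn}1=kq^{n-1}$, and the packings of this size are exactly the $k$-fold MDS codes. For $k=1$, the condition is $q\ge2n-1$.
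\item[\rm(b)] If $n-1\le q\le2n-1$, then
$$\PP nqn1\le q^{n-1}+\frac{2n-1-q}{n}\,q^{n-2}.$$
\item[\rm(c)] If $n$ and $\lambda$ are fixed and $n\nmid\lambda$, then
$$\PP nq\lambda1\le\Big(\frac\lambda n-\frac1{n^2\lambda}\Big)q^{n-1}+O(q^{n-2}).$$
\end{enumerate}
\end{theorem}

By (a) and (c), the bound \eqref{eq:sp} is asymptotically tight as $q\to\infty$ if and only if $n$ divides $\lambda$. For $q=n$, part (b) coincides with the bound of \cite{SWK}. Like \cite[Theorem~3]{KP}, the proof estimates a second moment in two ways, but it works with the numbers of codewords on lines.

Let $C$ be a multiset of vertices with multiplicity function $f$, and let $f(X)$ be the sum of $f$ over a set $X$. For a line $\ell$, a plane $\Pi$, and a vertex $x$, define
$$e(\ell)=f(\ell)-\frac\lambda n,\qquad e(\Pi)=f(\Pi)-\frac{q\lambda}n,\qquad w(x)=\sum_{\ell\ni x}e(\ell).$$
The ball centered at $x$ contains $w(x)+\lambda-(n-1)f(x)$ codewords. So $C$ is a $\lambda$-fold $1$-packing if and only if
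\begin{equation}\label{eq:pack}
w(x)\le(n-1)f(x)\qquad\text{for all }x.
\end{equation}
Every line $\ell$ lies in $n-1$ planes, and
\begin{equation}\label{eq:line}
\sum_{x\in\ell}w(x)=q\,e(\ell)+\sum_{\Pi\supset\ell}e(\Pi).
\end{equation}
Writing $z^+=\max(z,0)$ and $z^-=\max(-z,0)$, we put
$$E=\sum_\ell e(\ell)=n|C|-\lambda q^{n-1},\qquad V=\sum_xw(x)^+,\qquad U=\sum_xf(x)w(x)^+.$$

\begin{lemma}\label{l:mom}
For a $\lambda$-fold $1$-packing, $V\le U$, $V\le(n-1)|C|$, and
\begin{equation}\label{eq:mom}
q\sum_\ell e(\ell)^2+\frac{(n-1)E^2}{nq^{n-2}}\;\le\;\sum_xw(x)^2\;\le\;(n-1)U+\lambda(V-qE).
\end{equation}
Equality on the left with $E=0$ implies $e(\Pi)=0$ for all planes. Equality on the right implies that every negative value of $w$ is $-\lambda$.
\end{lemma}

\begin{IEEEproof}
The two bounds on $V$ follow from \eqref{eq:pack}. Two distinct lines meet if and only if they have different directions and lie in a common plane. Expanding the square, we get
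$$\sum_xw(x)^2=q\sum_\ell e(\ell)^2+2\sum_\Pi e(\Pi)^2.$$
For each of the $\binom n2$ pairs of directions, there are $q^{n-2}$ planes, and their values $e(\Pi)$ sum to $E/n$. The Cauchy--Schwarz inequality gives the left part of \eqref{eq:mom}.

For the right part, \eqref{eq:pack} gives $(w^+)^2\le(n-1)fw^+$, and $w\ge-\lambda$ gives $(w^-)^2\le\lambda w^-$. It remains to note that $\sum_xw(x)=qE$, so $\sum_xw(x)^-=V-qE$. The equality statements can be read off from these steps.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:mds}]
(a) Let $\lambda=kn$ and $q_0=\frac12(k+1)(\lambda+n-1)$. All values $e(\ell)$ are integers, so $T=\sum_\ell e(\ell)(e(\ell)+1)\ge0$. Every integer $z$ satisfies
\begin{equation}\label{eq:z}
(k+z)z^+\le\frac{k+1}2\,z(z+1).
\end{equation}
Indeed, this is clear for $z\le0$, and for $z\ge1$ it reduces to $(k-1)(z-1)\ge0$. Hence
$$U\le\sum_\ell f(\ell)e(\ell)^+\le\frac{k+1}2\,T.$$
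By Lemma~\ref{l:mom},
\begin{equation}\label{eq:chain}
q(T-E)\le\sum_xw(x)^2\le(\lambda+n-1)U-\lambda qE\le q_0T-\lambda qE.
\end{equation}
Thus $(\lambda-1)qE\le(q_0-q)T\le0$, which means $|C|\le kq^{n-1}$. The $k$-fold MDS codes attain this bound.

Now let $E=0$, so that $T=\sum_\ell e(\ell)^2$. If $T=0$, then $C$ is a $k$-fold MDS code. Suppose that $T>0$. Then $q=q_0$, and all the inequalities used for \eqref{eq:chain} are equalities. The function $w$ is nonzero and has zero sum, so $w(x)=-\lambda$ for some $x$. A line $\ell$ through $x$ then has no codewords, that is, $e(\ell)=-k$. Equality in \eqref{eq:z} for $z=-k$ gives $k=1$, whence $q=2n-1$. By \eqref{eq:pack} and Lemma~\ref{l:mom}, the values of $w$ on $\ell$ belong to $\{0,-n\}$. By \eqref{eq:line}, their sum is $-q$. This is a contradiction, because $n\nmid2n-1$.

(b) Let $\lambda=n$ and $C\ne\emptyset$. Every line through a codeword has $e(\ell)\ge0$, so
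$$U=\sum_xf(x)w(x)=\sum_\ell f(\ell)e(\ell)=\sum_\ell e(\ell)^2+E.$$
Substituting this into \eqref{eq:mom} and using $q+E/(nq^{n-2})=|C|/q^{n-2}$, we find
$$(n-1)\frac{E\,|C|}{q^{n-2}}\le nV-(q-n+1)U\le(2n-1-q)V\le(2n-1-q)(n-1)|C|.$$
So $E\le(2n-1-q)q^{n-2}$, and the claim follows from $|C|=q^{n-1}+E/n$.

(c) Here $|e(\ell)|\ge1/n$ for each of the $nq^{n-1}$ lines. Since $f\le\lambda$, we have $V\le U\le(n-1)\lambda|C|=O(q^{n-1})$. Therefore \eqref{eq:mom} gives $q^n/n\le-\lambda qE+O(q^{n-1})$, which is the claim.
\end{IEEEproof}

For $k=1$, the uniqueness statement cannot be extended to $q=2n-2$.

\begin{proposition}\label{p:had}
If $q=2n-2$ is a power of $2$, then $H(n,q)$ has a simple $n$-fold $1$-packing of size $q^{n-1}$ that is not an MDS code.
\end{proposition}

\begin{IEEEproof}
Identify the alphabet with an elementary abelian $2$-group $G$ and fix $u\in G\setminus\{0\}$. Let $\chi_1,\ldots,\chi_{n-1}$ be the $q/2$ characters of $G$ with $\chi_i(u)=-1$, and let $\pi_i$ be a homomorphism of $G$ onto $\ker\chi_i$. Put
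$$\sigma(x)=\pi_1(x_1)+\ldots+\pi_{n-1}(x_{n-1})+x_n,\qquad C=\sigma^{-1}(0).$$
The line through $x$ in direction $i<n$ has $1+\chi_i(\sigma(x))\in\{0,2\}$ codewords, and the line in direction $n$ has one. So $w(x)=\sum_i\chi_i(\sigma(x))$. This equals $q/2=n-1$ if $\sigma(x)=0$, equals $-q/2$ if $\sigma(x)=u$, and vanishes otherwise. Thus \eqref{eq:pack} holds.
\end{IEEEproof}

The Conjecture does hold for packings that are evenly distributed over the planes, so a counterexample has to be irregular.

\begin{proposition}\label{p:oa}
Let $q\ge n$. If an $n$-fold $1$-packing $C$ has the same number of codewords in every plane, then $|C|\le q^{n-1}$.
\end{proposition}

\begin{IEEEproof}
Otherwise, $e(\Pi)\ge1$ for every plane and $e(\ell)\ge1$ for some line $\ell$. Summing \eqref{eq:pack} over $\ell$ and using \eqref{eq:line}, we get $q\,e(\ell)+n-1\le(n-1)(e(\ell)+1)$. This gives $q\le n-1$.
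\end{IEEEproof}

\section{Distance-$2$ MDS codes are not optimal for $q=n$}\label{s:main}

\begin{theorem}\label{th:main}
If $q=n\ge5$ is a prime power, then
$$q^{n-1}+\Big\lfloor\frac{q+1}6\Big\rfloor q^{n-3}\;\le\;\PP nqn1\;\le\;q^{n-1}+(q-1)\,q^{n-3},$$
and there is a simple $n$-fold $1$-packing whose size equals the left side.
\end{theorem}

The upper bound is that of \cite{SWK}, reproved in Theorem~\ref{th:mds}(b). For the lower bound, we append one symbol to cosets of a twice-shortened Hamming code, in the spirit of the concatenation constructions of perfect codes (see \cite[Section~IV]{SWK}). The number of cosets is allowed to depend on the appended symbol. We first reduce the problem to one about $q\times q$ arrays.

\subsection{Reduction to arrays}

Let $T_0,\ldots,T_{q-1}$ be sets of cells of a $q\times q$ array. For a cell $(i,j)$, in row $i$ and column $j$, we use the following notation:
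\begin{itemize}
\item $N(i,j)$ is the number of indices $y$ with $(i,j)\in T_y$;
\item $r_y(i)$ is the number of cells of $T_y$ in row $i$;
\item $c_y(i,j)$ is the number of cells of $T_y$ that lie in column $j$ \emph{but not in row $i$}.
\end{itemize}

\begin{lemma}\label{l:red}
Let $q\ge3$ be a prime power. If
\begin{equation}\label{eq:cond}
N(i,j)+|T_y|-q\le r_y(i)+c_y(i,j)\qquad\text{for all }y,i,j,
\end{equation}
then $H(q,q)$ has a simple $q$-fold $1$-packing of size $q^{q-3}\sum_y|T_y|$.
\end{lemma}

\begin{IEEEproof}
Identify the alphabet and the sets of rows and columns with $\mathbb F_q$. Write a word of length $q$ as $(x,y)$, where $y$ is the last symbol and the coordinates of $x$ are indexed by $\alpha\in\mathbb F_q^*$. Define
$$\sigma(x)=\Big(\sum_\alpha x_\alpha,\ \sum_\alpha\alpha x_\alpha\Big),\qquad C=\{(x,y):\sigma(x)\in T_y\}.$$
The linear map $\sigma:\mathbb F_q^{q-1}\to\mathbb F_q^2$ is onto, so $C$ has the required size.

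Consider the ball centered at $(x,y)$, where $\sigma(x)=(i,j)$. Its words of the form $(x,y')$, including the center, contribute $N(i,j)$ codewords. Each other word of the ball is obtained by adding some $\beta\ne0$ to some $x_\alpha$, which adds $(\beta,\alpha\beta)$ to $\sigma(x)$. As $\alpha$ and $\beta$ vary, every cell outside row $i$ and outside column $j$ arises exactly once. Hence the ball contains
$$N(i,j)+|T_y|-r_y(i)-c_y(i,j)$$
codewords, and this is at most $q$ by \eqref{eq:cond}.
\end{IEEEproof}

\begin{example}
For $q=5$, label the rows and columns by $0,\ldots,4$. The five sets below use only rows $1$, $2$, $3$, and the first table lists the columns they occupy in each row. The second table shows $N$ on these rows.
$$
\begin{array}{c|ccccc}
 & T_0&T_1&T_2&T_3&T_4\\\hline
1&0,1&3&3,4&0,2&2,4\\
2&0,2&3,4&4&1,3&0,1\\
3&3,4&0,2&0,1&1&2
\end{array}
\qquad\qquad
\begin{array}{c|ccccc}
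N&0&1&2&3&4\\\hline
1&2&1&2&2&2\\
2&2&2&1&2&2\\
3&2&2&2&1&1
\end{array}
$$
Condition \eqref{eq:cond} holds, and there are $26$ cells in total. We obtain a $5$-fold $1$-packing in $H(5,5)$ with $26\cdot25=650$ codewords, whereas a distance-$2$ MDS code has $625$. This is the first case of the construction below.
\end{example}

\subsection{The construction}

Let $q\ge5$ be a prime power. Put $\varepsilon=0$ if $q$ is odd and $\varepsilon=1$ if $q$ is even, and define
$$s=\Big\lfloor\frac{q+1}6\Big\rfloor,\qquad t=2s+\varepsilon,\qquad m=\frac{q+1-t}2,\qquad d=m-t,\qquad v=m-s.$$
These are integers, and $s\ge1$. We have $2d=(q+1-6s)-3\varepsilon$, which is nonnegative because $6\nmid q$. Note also that
\begin{equation}\label{eq:par}
v=s+\varepsilon+d,\qquad q=(2s-1)+2v+t.
\end{equation}

Label the rows and columns by $0,\ldots,q-1$. Split the $q-1$ nonzero columns into blocks $J_1$, $J_2$, $J_3$ of sizes $m-1$, $m-1$, $t$. Rows $1$, $2$, $3$ are called \emph{main}, and we assign to them the numbers $m_1=m_2=m$ and $m_3=t$, whose sum is $q+1$. The $s-1$ rows $4,\ldots,s+2$ are called \emph{auxiliary}. We will arrange that
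\begin{equation}\label{eq:N}
N(i,j)=\begin{cases}
m_i-1,&i\text{ is main and }j\in J_i,\\
m_i,&i\text{ is main and }j\notin J_i,\\
1,&i\text{ is auxiliary and }j=0,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}

Let $K=(\{1\}\times J_1)\cup(\{2\}\times J_2)\cup(\{3\}\times J_3)$. This set has one cell in each nonzero column. Our family consists of sets of the following types.
\begin{itemize}
\item \emph{Type A:} $s$ copies of $K\cup\{(1,0),(2,0)\}$.
\item \emph{Type B:} the $s-1$ sets $K\cup\{(i,0)\}$, where $i$ is auxiliary.
\item \emph{Type $\mathrm C_i$, $i=1,2,3$:} a set contained in the main rows, with $m_i-1$ cells in row $i$ and $m_{i'}$ cells in each other main row $i'$, such that every column outside $J_i$ contains a cell of the set outside row $i$. We take $v$ sets of type $\mathrm C_1$, $v$ sets of type $\mathrm C_2$, and $t$ sets of type $\mathrm C_3$.
\end{itemize}
By \eqref{eq:par}, there are $q$ sets in all. Those of type A have $q+1$ cells and the others have $q$ cells, so
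\begin{equation}\label{eq:total}
\sum_y|T_y|=q^2+s.
\end{equation}

\begin{lemma}\label{l:ok}
If such a family satisfies \eqref{eq:N}, then it satisfies \eqref{eq:cond}.
\end{lemma}

\begin{IEEEproof}
\emph{Type A.} We need $N(i,j)+1\le r_y(i)+c_y(i,j)$. In a main row, $r_y(i)=m_i$. This suffices for $j\in J_i$, while for $j\notin J_i$ we have in addition $c_y(i,j)\ge1$. In any other row, $N(i,j)=0$ and $c_y(i,j)=1$ for $j\ne0$, while $N(i,0)\le1$ and $c_y(i,0)=2$.

\emph{The other types.} We need $N(i,j)\le r_y(i)+c_y(i,j)$. In a main row, there are two possibilities. If $r_y(i)=m_i$, then the inequality is immediate. Otherwise $r_y(i)=m_i-1$, and the type is B or $\mathrm C_i$. In both types $c_y(i,j)\ge1$ for all $j\notin J_i$, which is what we need. Outside the main rows, only cells $(i,0)$ with $N(i,0)=1$ matter. Every set has a cell in column $0$, and this cell is counted either by $r_y(i)$ or by $c_y(i,0)$.
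\end{IEEEproof}

\begin{lemma}\label{l:ex}
The sets of types $\mathrm C_1$, $\mathrm C_2$, $\mathrm C_3$ can be chosen so that \eqref{eq:N} holds.
\end{lemma}

\begin{IEEEproof}
The part of a set of type $\mathrm C_i$ outside row $i$ will be called its \emph{core}. We first choose the cores, and then fill in the remaining row of each set.

\emph{Cores of types $\mathrm C_1$ and $\mathrm C_2$.} Let $\{i,i'\}=\{1,2\}$. Identify the $m$ columns of $J_{i'}\cup\{0\}$ with $\mathbb Z_m$, so that column $0$ corresponds to $0$. Let $I_u=\{u,u-1,\ldots,u-d+1\}\subset\mathbb Z_m$, an empty set if $d=0$. For $u=0,\ldots,v-1$, the $u$th core of type $\mathrm C_i$ is
$$\big(\{i'\}\times(J_3\cup I_u)\big)\ \cup\ \big(\{3\}\times(\mathbb Z_m\setminus I_u)\big).$$
It has $t+d=m$ cells in row $i'$ and $m-d=t$ cells in row $3$, and it meets every column outside $J_i$. Since $v\le m$, an element of $\mathbb Z_m$ belongs to at most $d$ of the sets $I_0,\ldots,I_{v-1}$ and is missing from at most $t$ of them. Since $d<v$, the element $0$ belongs to exactly $d$ of them, and $0\notin I_{v-1}$.

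If $\varepsilon=1$, we make one change. In the core of type $\mathrm C_1$ with $u=v-1$, we choose $z\in J_3$ and replace the cells $(3,0)$, $(2,z)$ by $(2,0)$, $(3,z)$. This does not affect its row and column counts.

\emph{Cores of type $\mathrm C_3$.} There is one core for each $z\in J_3$. It consists of $(\{1\}\times J_2)\cup(\{2\}\times J_1)$ and two more cells. These are $(1,0)$ and $(2,z)$ for $s+\varepsilon$ of the columns $z$, and they are $(2,0)$ and $(1,z)$ for the other $s$ columns. Such a core has $m$ cells in each of rows $1$ and $2$, and it meets every column outside $J_3$.

\emph{Counting.} The auxiliary rows are filled correctly by the sets of type B. For a cell in a main row, the second column of the table below is the value \eqref{eq:N} minus the number of sets of types A and B containing the cell. The third column is the number of cores containing it. Here $i\in\{1,2\}$.
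$$
\begin{array}{l|c|c}
\text{cells}&\text{still required}&\text{supplied by the cores}\\\hline
(i,0)&v&d+s+\varepsilon=v\\
\{i\}\times J_i&m-2s=d+\varepsilon&\text{at most }d\\
\{i\}\times J_{3-i}&m=t+d&t\\
\{i\}\times J_3&m=v+s&\text{between }v-\varepsilon\text{ and }v+1\\\hline
(3,0)&t&2(v-d)-\varepsilon=t\\
\{3\}\times(J_1\cup J_2)&t&\text{at most }t\\
\{3\}\times J_3&t-2s=\varepsilon&\text{at most }\varepsilon
\end{array}
$$
Let $D(i,j)$ be the second entry minus the third. By the table and \eqref{eq:par}, we have $0\le D\le v$ in rows $1$ and $2$, and $0\le D\le t$ in row $3$. The row sums of $D$ are found by subtracting the row counts of all sets and cores chosen so far from the row sums of \eqref{eq:N}:
\begin{align*}
\sum_jD(i,j)&=qm-(m-1)-sm-(s-1)(m-1)-(v+t)m=v(m-1),\qquad i=1,2,\\
\sum_jD(3,j)&=qt-t-(2s-1+2v)t=t(t-1).
\end{align*}

\emph{Completing the sets.} Fix a main row $i$, and let $\nu$ be the number of sets of type $\mathrm C_i$. We have shown that $0\le D(i,j)\le\nu$ and $\sum_jD(i,j)=\nu(m_i-1)$. List the cells of row $i$, writing $(i,j)$ in $D(i,j)$ consecutive places, and deal this list cyclically to the $\nu$ cores of type $\mathrm C_i$. Each core receives $m_i-1$ cells, and they are distinct because $D(i,j)\le\nu$. The resulting sets have type $\mathrm C_i$, and \eqref{eq:N} holds.
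\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Lemmas~\ref{l:ex} and~\ref{l:ok} give a family satisfying \eqref{eq:cond}. By Lemma~\ref{l:red} and \eqref{eq:total}, it yields a simple $q$-fold $1$-packing in $H(q,q)$ of size $q^{q-3}(q^2+s)=q^{q-1}+sq^{q-3}$.
\end{IEEEproof}

The construction uses $q=n$ in an essential way, and two natural questions remain open.

\begin{problem}
Is $\PP nqn1=q^{n-1}$ for all $q>n$? By Theorem~\ref{th:mds}, only the values $q\le2n-2$ are in question.
\end{problem}

\begin{problem}
Does $(\PP qqq1-q^{q-1})/q^{q-2}$ converge as $q\to\infty$ through prime powers? By Theorem~\ref{th:main}, its limit points lie between $1/6$ and $1$.
\end{problem}

\end{document}
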